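# A short proof of the existence theorem for the mKdV equation in the quarter plane

Claude

*Autonomous unpublished manuscript*

**Abstract.** Lenells proved that initial and boundary values of finite regularity which satisfy the global relation generate, through a Riemann–Hilbert problem, a classical solution of the mKdV equation in the quarter plane. We give a short self-contained proof that needs no Fredholm theory, vanishing lemma or contour deformation. It also removes two hypotheses: the weighted decay of the data and, in the defocusing case, the assumed triviality of the homogeneous problem. We correct the reconstruction formula at the corner.

## 1. Introduction

### Setting

Let $\lambda=\pm1$ and $\mathcal Q=[0,\infty)^2$. We consider
$$u_t+6\lambda u^2u_x-u_{xxx}=0,\qquad (x,t)\in\mathcal Q. \tag{1}$$
Write $e_1,e_2$ for the standard basis of $\mathbb C^2$, $[F]_j$ for the $j$-th column of $F$, and $F^*(k)=\overline{F(\bar k)}$, without transposition. Put
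$$\theta=kx-4k^3t,\qquad \sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix},\qquad \sigma=\begin{pmatrix}0&1\\ \lambda&0\end{pmatrix},\qquad U(v_0)=ik\sigma_3+v_0\sigma,$$
$$V(v_0,v_1,v_2)=-(4ik^3+2i\lambda kv_0^2)\sigma_3+(v_2-2\lambda v_0^3-4k^2v_0)\sigma+2ikv_1\sigma_3\sigma .$$
For $U=U(u)$ and $V=V(u,u_x,u_{xx})$, the relations $\sigma\sigma_3=-\sigma_3\sigma$ and $\sigma^2=\lambda I$ give the usual Lax identity
$$U_t-V_x+[U,V]=(u_t+6\lambda u^2u_x-u_{xxx})\,\sigma. \tag{2}$$

The data are real functions on the half-line with
$$u_0\in W^{5,1},\qquad g_0\in W^{3,1},\qquad g_1,g_2\in W^{2,1}. \tag{3}$$
Each half-axis of $\partial\mathcal Q$ carries a linear system
$$\frac{d\psi}{ds}=Z\psi,\qquad (s,Z,\omega)=\begin{cases}(x,\ U(u_0),\ ik)&\text{on the $x$-axis},\\ (t,\ V(g_0,g_1,g_2),\ -4ik^3)&\text{on the $t$-axis}.\end{cases} \tag{4}$$
In both cases $i\theta=\omega s$. For $\operatorname{Re}\omega\ge0$, the *Jost solution* $y(s,k)$ is defined by $y'=(Z+\omega)y$ and $y\to e_2$ as $s\to\infty$. The spectral functions are given by $y(0,k)=(b,a)^\top$ on the $x$-axis and $y(0,k)=(B,A)^\top$ on the $t$-axis.

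Let $\mathbb C_\pm$ be the upper and lower half-planes. The contour $\Gamma=\{\operatorname{Im}k^3=0\}$ separates the sets
$$D_1=\mathbb C_-\cap\{\operatorname{Im}k^3>0\},\qquad D_2=\mathbb C_-\cap\{\operatorname{Im}k^3<0\},$$
$$D_3=\mathbb C_+\cap\{\operatorname{Im}k^3>0\},\qquad D_4=\mathbb C_+\cap\{\operatorname{Im}k^3<0\}.$$
Orient $\Gamma$ so that $D_1\cup D_3$ lies on the left, which is the $+$ side. Complex conjugation preserves this orientation. Put $\Gamma_-=\mathbb R\cup\partial D_1$ and $\Gamma_+=\mathbb R\cup\partial D_4$. Define
$$d=aA^*-\lambda bB^*,\quad h=-\frac{B^*}{ad}\quad\text{on }\overline{D_2},\qquad\qquad r=\frac{b^*}{a}+h\quad\text{on }\mathbb R .$$
Let $w=r$ on $\mathbb R$, $w=h$ on $\partial D_1$ and $w=0$ on $\partial D_4$, and put $\nu=we^{-2i\theta}$. With $E=\dot E^2(\mathbb C\setminus\Gamma)$ the Smirnov class recalled below, the Riemann–Hilbert problem is
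$$M\in I+E,\qquad M_+=M_-J\ \text{ a.e. on }\Gamma,\qquad J=\begin{pmatrix}1&0\\ \lambda\nu&1\end{pmatrix}\begin{pmatrix}1&-\nu^*\\0&1\end{pmatrix}. \tag{5}$$
Multiplying out on $\partial D_1$, $\mathbb R$ and $\partial D_4$ gives exactly the jump matrix of [9].

**Theorem.** *Assume (3) and the global relation*
$$Ab-Ba=0\quad\text{on }\overline{D_1}. \tag{6}$$
*If $\lambda=-1$, assume also*
$$a\ne0\ \text{ on }\overline{\mathbb C_-},\qquad d\neq0\ \text{ on }\overline{D_2}. \tag{7}$$
*Then the following hold.*

1. *If $\lambda=1$, condition (7) is automatic. For either sign and every $(x,t)\in\mathcal Q$, problem (5) has a unique solution, and the homogeneous problem ($M\in E$) has only the zero solution.*
2. *There is a function $u$ on $\mathcal Q$ such that $-2ikM_{12}(x,t,k)\to u(x,t)$ as $k\to\infty$ in every closed sector meeting $\Gamma$ only at $0$. The sole exception occurs when $(x,t)=(0,0)$, $u_0(0)\ne0$ and the sector lies in $D_4\cup\{0\}$.*
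3. *The function $u$ is real, and $u,u_x,u_{xx},u_{xxx},u_t$ are continuous on $\mathcal Q$. It satisfies (1), together with*
$$u(x,0)=u_0(x),\qquad \partial_x^ju(0,t)=g_j(t)\quad(j=0,1,2).$$

### Previous results

Problem (5) comes from Fokas's unified transform [7]. Boutet de Monvel, Fokas and Shepelsky [2] applied it to (1) for smooth decaying data. The best finite-regularity result I know is Lenells's [9, Theorem 5.1], and I know of no other proof of it.

That theorem assumes in addition that all derivatives in (3) are continuous and integrable against the weight $1+s$. For $\lambda=1$ it also *assumes* that the homogeneous problem has only the zero solution. Remark 5.4 of [9] explains why the usual vanishing argument fails there, and the assumption is repeated in [10, Theorem 2.1]. For $d\neq0$ when $\lambda=1$, the paper refers to the arguments of [11], which concern the nonlinear Schrödinger equation.

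### What is new

The main contribution is the proof, which uses no result of [9].

| Task | In [9] | Here |
|---|---|---|
| Large $k$ | Expansions of four matrix eigenfunctions and their $k$-derivatives | One scalar recursion for both axes (§2) |
| Values on the axes | Two auxiliary problems, one on a deformed contour | One formula solves (5) itself on both axes (§3) |
| Solvability | Fredholm theory and a vanishing lemma, assumed if $\lambda=1$ | Inversion of $1-\lambda K^\dagger K$, where $\lVert K\rVert<1$ if $\lambda=1$ (§4) |
| Lax pair and boundary values | Explicit expansion coefficients to third order | One leading-coefficient argument (§6) |

The proof also removes the extra hypotheses just described. The exception in part 2 is absent from [9], but §7 shows that the statement without it is false.

Several ingredients are familiar: approximate diagonalization [4], Riccati expansions [6] and dressing [14]. The matrix $M_0$ below is the corner value of the sectionally analytic eigenfunction of the unified transform. The operator $K$ is a Hankel, or Marchenko, operator; compare [8] for KdV and [3] for half-line mKdV with the opposite sign of dispersion. Transporting spectral data along the $t$-axis is the idea behind the evolution of Weyl functions [13]. Here we do so before any solution is known to exist.

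### Background facts

The class $E$ consists of the functions $F$ analytic off $\Gamma$ with the following property. For each of the six sectors $S$, and $k_0\notin\overline S$, the function $\eta^{-1}F(k_0+1/\eta)$ lies in the Smirnov class $E^2$ of the image of $S$ under $\eta=1/(k-k_0)$. Let
$$\mathcal C\varphi(k)=\frac1{2\pi i}\int_\Gamma\frac{\varphi(\zeta)}{\zeta-k}\,d\zeta .$$
We use two classical facts; see [5, Ch. 10], [1, Ch. 6] and, for unbounded contours, [12, §§3–4].

**(F1)** Each $F\in E$ has boundary values $F_\pm\in L^2(\Gamma)$. The map $F\mapsto F_+-F_-$ is a bijection $E\to L^2(\Gamma)$ with inverse $\mathcal C$. The maps $\varphi\mapsto(\mathcal C\varphi)_\pm$ are bounded on $L^2(\Gamma)$.

**(F2)** The class $E$ contains every analytic function on $\mathbb C\setminus\Gamma$ bounded by $C/(1+|k|)$. It is stable under multiplication by bounded analytic functions on $\mathbb C\setminus\Gamma$. For $F,G\in E$, Cauchy's theorem holds: $\int_\Gamma(F_+G_+-F_-G_-)\,dk=0$.

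Let $H_\pm\subset L^2(\mathbb R)$ be the Hardy spaces of $\mathbb C_\pm$. For $\varphi\in L^2(\mathbb R)$, the function $\mathcal C\varphi|_{\mathbb C_+}$ is the orthogonal projection $\Pi\varphi$ onto $H_+$. By (F1), $H_\pm$ consists of the restrictions to $\mathbb C_\pm$ of those $F\in E$ with no jump inside $\mathbb C_\pm$, and the trace maps $H_\pm\to L^2(\Gamma_\pm)$ are bounded.

## 2. An ODE lemma

Let $\Phi(s,k)$ be the fundamental matrix of (4) with $\Phi(0,k)=I$. It is entire in $k$, and $\det\Phi=1$. The matrices for the two axes agree at the corner, so together they define a continuous function $\Phi(z,k)$ of $z\in\partial\mathcal Q$.

The operations
$$F^\sharp=\sigma F^*\sigma^{-1},\qquad F^\flat(k)=\overline{F(-\bar k)}$$
are multiplicative. Call $F$ *symmetric* if both fix it. The matrices $U$, $V$ (with real arguments) and $e^{i\theta\sigma_3}$ are symmetric, and hence so is $\Phi$. We have $F=F^\sharp$ exactly when $[F]_1=\sigma[F]_2^*$. If $\psi$ solves (4), so do $\sigma\psi^*$ and $\psi^\flat$.

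**Lemma 1.** *On each axis, the Jost solution exists and is unique, so $y=y^\flat$. It is continuous for $\operatorname{Re}\omega\ge0$, analytic in $k$ for $\operatorname{Re}\omega>0$, and tends to $e_2$ locally uniformly in $k$ as $s\to\infty$. Moreover, as $k\to\infty$:*

*(a) $y(0,k)=\hat y(k)+O(k^{-5})$ for $\operatorname{Re}\omega\ge0$, where $\hat y$ is analytic at $\infty$ and $\hat y(\infty)=e_2$.*

*(b) Suppose $v(k)=e_2+O(1/k)$ on some set, and $v(k)$ is a multiple of $y(0,k)$ at those points of the set where $\operatorname{Re}\omega>0$. Then $e^{\omega s}\Phi(s,k)v(k)=e_2+O(1/k)$ on that set, uniformly in $s\ge0$.*

*Proof.* **Volterra bounds.** For any system $\psi'=(\omega\sigma_3+Q)\psi$ with $Q\in L^1$, and for $\operatorname{Re}\omega\ge0$, the conditions defining $y$ are equivalent to
$$y(s)=e_2-\int_s^\infty\operatorname{diag}(e^{2\omega(s-s')},1)\,Q(s')y(s')\,ds'.$$
Iterating this equation gives existence, uniqueness and the first bound below. Iterating Duhamel's formula gives the second, for every $\omega$:
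$$|y(s)-e_2|\le e^{\int_s^\infty|Q|}-1,\qquad |\Phi(s)-e^{\omega s\sigma_3}|\le\big(e^{\|Q\|_1}-1\big)e^{|\operatorname{Re}\omega|s}. \tag{8}$$
In (4), $Q$ is a polynomial in $k$ with $L^1$ coefficients. So the iteration converges locally uniformly in $k$, and the assertions preceding (a) follow.

**An approximate Jost solution.** Write $Z=\begin{pmatrix}\omega+\alpha&\beta\\ \lambda\beta^*&-\omega-\alpha\end{pmatrix}$ and $n=\deg\omega$. On the $x$-axis, $\alpha=0$ and $\beta=u_0$. On the $t$-axis,
$$\alpha=-2i\lambda kg_0^2,\qquad \beta=-4k^2g_0+2ikg_1+g_2-2\lambda g_0^3.$$
For $\rho=\sum_{j=1}^{n+4}\rho_j(s)k^{-j}$, consider the Riccati residual
$$\varepsilon=\rho'-2(\omega+\alpha)\rho-\beta+\lambda\beta^*\rho^2 .$$
Its coefficient of $k^{n-j}$ is the sum of a nonzero constant times $\rho_j$, the term $\rho_{j-n}'$ (absent if $j\le n$), and a polynomial without constant term in the data and $\rho_1,\dots,\rho_{j-1}$. Choose $\rho_1,\dots,\rho_{n+4}$ in turn so that these coefficients vanish.

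For $l\ge1$, the space $W^{l,1}$ is an algebra of bounded functions vanishing at infinity. On the $x$-axis we therefore get $\rho_j\in W^{6-j,1}$. On the $t$-axis we get
$$\rho_1=\tfrac i2g_0\in W^{3,1},\qquad \rho_2=\tfrac14g_1,\qquad \rho_2,\rho_3,\rho_4\in W^{2,1},\qquad \rho_5,\rho_6,\rho_7\in W^{1,1}.$$
In both cases $\|\varepsilon\|_1=O(k^{-5})$.

The function $\gamma=\lambda\beta^*\rho-\alpha$ contains only negative powers of $k$, with $L^1$ coefficients. This is clear on the $x$-axis. On the $t$-axis it follows from
$$\beta^*\rho=-2ikg_0^2+(g_0g_1-g_0g_1)+O(1/k).$$
Put
$$p=e^{-\int_s^\infty\gamma}\binom\rho1,\qquad P=(\sigma p^*,\,p).$$
Then $P=I+O(1/k)$ uniformly in $s$, and $P\to I$ as $s\to\infty$. Direct substitution gives $p'-(Z+\omega)p=p_2\varepsilon e_1$. This is the second column of the $\sharp$-invariant matrix $P'-ZP+\omega P\sigma_3$, whose $L^1$ norm is therefore $O(k^{-5})$.

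**Conclusion.** For large $k$, the substitution $\psi=P\chi$ turns (4) into $\chi'=(\omega\sigma_3+\Delta)\chi$ with $\|\Delta\|_1=O(k^{-5})$. Apply (8) to this system and transform back. Uniformly in $s$,
$$y=p+O(k^{-5}),\qquad \Phi=e^{\omega s\sigma_3}+O\big(k^{-1}e^{|\operatorname{Re}\omega|s}\big).$$
The first estimate gives (a), with $\hat y=p(0,\cdot)$. The second gives (b) where $\operatorname{Re}\omega\le0$. Where $\operatorname{Re}\omega>0$, we have $v=(1+O(1/k))\,y(0,k)$ with a scalar factor. Hence $e^{\omega s}\Phi v=(1+O(1/k))\,y(s,k)=e_2+O(1/k)$. ∎

## 3. The solution on the two axes

For $z\in\partial\mathcal Q$ and $k\in\overline{\mathbb C_-}$, put
$$q(z,k)=e^{i\theta}\Phi(z,k)\binom ba .$$
On the $x$-axis this is the Jost solution. The global relation says that $(b,a)^\top$ is a multiple of the nonzero vector $(B,A)^\top$ in $D_1$. So Lemma 1(b) applies on both axes, and $q=e_2+O(1/k)$ uniformly in $z$.

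For real $k$, the Wronskian $\det(\sigma q^*,q)$ is independent of $z$. Evaluating it at $x=\infty$ gives
$$|q_2|^2-\lambda|q_1|^2=1\quad(k\in\mathbb R). \tag{9}$$
In particular, $aa^*-\lambda bb^*=1$ on $\mathbb R$.

**Lemma 2.** *Let $\lambda=1$. For each $z\in\partial\mathcal Q$, the function $q_2(z,\cdot)$ has no zeros in $\overline{\mathbb C_-}$, and $\sup_{\overline{\mathbb C_-}}|q_1/q_2|<1$. Moreover, (7) holds.*

*Proof.* The function $q_2$ has no zeros on $\mathbb R$, by (9), and none outside a disc independent of $z$. By the argument principle, its number of zeros in $\mathbb C_-$ is constant along the connected set $\partial\mathcal Q$. This number is $0$ far out on the $x$-axis, where $q\to e_2$. So $q_2$ never vanishes, and in particular $a$ does not.

By (9) and the decay of $q_1/q_2$, we have $\sup_{\mathbb R}|q_1/q_2|<1$. The maximum principle extends this bound to $\overline{\mathbb C_-}$.

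Finally, let $y$ be the Jost solution of the $t$-axis and let $k\in\overline{D_2}$. Then $d(k)=\det\big(\sigma y^*(0,k),q(0,0,k)\big)$. If $d(k)=0$, the vectors $\sigma y^*(t,k)$ and $q(0,t,k)$ are parallel for all $t$, because each is a scalar multiple of a solution of (4). This is impossible, since $\sigma y^*\to e_1$ while $|q_1|<|q_2|$. ∎

Thus (7) holds for both signs of $\lambda$, and $w$ is bounded and $O(1/k)$. Define
$$v=\begin{cases}(b,a)^\top&\text{in }D_1\cup D_2,\\ (B,A)^\top/d^*&\text{in }D_3,\\ e_2/a^*&\text{in }D_4,\end{cases}\qquad\qquad M_0=(\sigma v^*,\,v).$$
The matrix $M_0$ is bounded and symmetric, and $\det M_0=1$.

**Lemma 3.** *For every $z\in\partial\mathcal Q$, the matrix $N=\Phi M_0e^{-i\theta\sigma_3}$ is bounded in $k$ and solves (5).*

*Proof.* In terms of columns, the jump condition in (5) reads
$$[M_+-M_-]_1=\lambda\nu\,[M_-]_2,\qquad [M_+-M_-]_2=-\nu^*[M_+]_1 . \tag{10}$$
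At $z=(0,0)$, the first relation holds for $M_0$ because
$$\binom{1/a}{0}-\frac1d\binom{A^*}{\lambda B^*}=\lambda h\binom ba\ \text{ on }\overline{D_2},\qquad \binom{a^*}{\lambda b^*}-\binom{1/a}0=\lambda\frac{b^*}a\binom ba\ \text{ on }\mathbb R .$$
Use the first identity on $\partial D_1$ and the sum of both on $\mathbb R$. On $\partial D_4$ both sides of the relation vanish. The second relation in (10) follows from the first because $M_0=M_0^\sharp$.

Since $J(x,t,k)=e^{i\theta\sigma_3}J(0,0,k)e^{-i\theta\sigma_3}$, it follows that for every $(x,t)\in\mathcal Q$,
$$M_+=M_-J\iff Me^{i\theta\sigma_3}M_0^{-1}\text{ has no jump across }\Gamma . \tag{11}$$
So $N$ has the correct jump, because $\Phi$ is entire.

The column $v$ satisfies the hypothesis of Lemma 1(b) on both axes. On the $x$-axis, $\operatorname{Re}\omega>0$ means $k\in\mathbb C_-$, where $v=y(0,k)$. On the $t$-axis it means $k\in D_1\cup D_3$. There $v$ is a multiple of $(B,A)^\top$, by (6) in $D_1$ and by definition in $D_3$.

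Hence $[N]_2=e^{i\theta}\Phi v=e_2+O(1/k)$. By symmetry $N=I+O(1/k)$, and so $N\in I+E$ by (F2). ∎

## 4. Unique solvability

Fix $(x,t)\in\mathcal Q$. The rows of (5) decouple, so we seek a row $(F,G)\in(c_1,c_2)+E$, with given constants $c_1,c_2$, that satisfies (10):
$$F_+-F_-=\lambda\nu G_-,\qquad G_+-G_-=-\nu^*F_+ .$$
The function $\nu$ is supported on $\Gamma_-$, and $\nu^*$ on $\Gamma_+$. Hence
$$f=F|_{\mathbb C_+}\in c_1+H_+,\qquad g=G|_{\mathbb C_-}\in c_2+H_-,$$
and (F1) gives
$$F=c_1+\lambda\,\mathcal C(\nu g),\qquad G=c_2-\mathcal C(\nu^*f). \tag{12}$$
Since $\nu\in L^2\cap L^\infty$, the formulas
$$Kg=\mathcal C(\nu g)|_{\mathbb C_+},\qquad K'f=-\mathcal C(\nu^*f)|_{\mathbb C_-}=(Kf^*)^*$$
define bounded operators $K:\mathbb C\oplus H_-\to H_+$ and $K':\mathbb C\oplus H_+\to H_-$.

Restricting (12) gives $f=c_1+\lambda Kg$ and $g=c_2+K'f$. Conversely, any solution of these two equations yields a row through (12). Eliminating $f$, the problem is equivalent to the following equation in $H_-$:
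$$(1-\lambda K'K)(g-c_2)=K'(c_1+\lambda Kc_2). \tag{13}$$

**Lemma 4.** *The operator $1-\lambda K'K$ is invertible on $H_-$.*

*Proof.* Let $g,\ell\in H_-$. Apply Cauchy's theorem (F2) to $F=\mathcal C(\nu g)$ and to $\ell$, extended by zero to $\mathbb C_+$. This gives $\int_{\partial D_1}\nu g\ell\,dk=\int_{\mathbb R}F_-\ell\,dk$. Since $F_-=Kg-\nu g$ on $\mathbb R$,
$$\int_{\mathbb R}(Kg)\,\ell\,dk=\int_{\Gamma_-}\nu g\ell\,dk .$$
The right side is symmetric in $g$ and $\ell$. Taking $\ell=f^*$ with $f\in H_+$ gives $\langle Kg,f\rangle=\langle g,K'f\rangle$. So $K'$ is the adjoint $K^\dagger$ of $K:H_-\to H_+$. If $\lambda=-1$, the operator is $1+K^\dagger K\ge1$, which is invertible.

Let $\lambda=1$. It suffices to show that $\|K\|<1$. Take $N$ and $q$ at the boundary point $(0,t)$. Then $N_{22}=q_2$ in $\mathbb C_-$, and $N_{21}=q_1^*$ in $\mathbb C_+$. Put $\phi=N_{21}/q_2$ in $D_1\cup D_2$ and $\phi=0$ in $\mathbb C_+$. By Lemmas 2 and 3, $\phi$ is bounded and analytic off $\Gamma$. Dividing the jump relation for $N_{21}$ by $q_2$ gives
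$$\nu(0,t,\cdot)=\phi_+-\phi_-+\mathbf 1_{\mathbb R}\,q_1^*/q_2 .$$
Now $\nu(x,t,k)=e^{-2ikx}\nu(0,t,k)$, and $e^{-2ikx}$ is bounded in $\mathbb C_-$ because $x\ge0$. Multiply the last display by $e^{-2ikx}g$ and apply $\mathcal C$. By (F1) and (F2), the terms containing $\phi$ contribute $e^{-2ikx}g\phi$, which vanishes in $\mathbb C_+$. Therefore
$$Kg=\Pi\big(e^{-2ikx}g\,q_1^*/q_2\big),$$
and Lemma 2 gives $\|K\|\le\sup_{\mathbb R}|q_1/q_2|<1$. ∎

Taking $(c_1,c_2)=(1,0)$, $(0,1)$ and $(0,0)$ proves part 1 of the Theorem.

Uniqueness has two consequences. First, $M=N$ on $\partial\mathcal Q$. Second, $M$ is symmetric, since (11) shows that $M^\sharp$ and $M^\flat$ also solve (5).

## 5. Regularity and reconstruction

**Improving the decay.** Use hats for the analytic approximations in Lemma 1(a). The function $\hat A\hat b-\hat B\hat a$ is analytic at $\infty$. By (6) it is $O(k^{-5})$ in $D_1$, and therefore in every direction. Using $aa^*-\lambda bb^*=1$, we obtain
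$$r=(Ab-Ba)^*/d=O(k^{-5})\quad\text{on }\mathbb R .$$
Lemma 1(a) also gives $h=\hat h+O(k^{-5})$ on $\overline{D_2}$, where $\hat h$ is analytic and zero at $\infty$. Let $h_0$ be its Taylor polynomial of degree four in the variable $1/(k-i)$. Put
$$\tilde\nu=(w-\mathbf 1_{\partial D_1}h_0)\,e^{-2i\theta}.$$
Since $|e^{-2i\theta}|\le1$ on $\mathbb R\cup\overline{D_1}$, we have, uniformly on $\mathcal Q$,
$$|\tilde\nu|\le C(1+|k|)^{-5}. \tag{14}$$

For $g\in\mathbb C\oplus H_-$ and $f\in\mathbb C\oplus H_+$, (F1) and (F2) give
$$\mathcal C\big((\nu-\tilde\nu)g\big)=\mathbf 1_{D_1}h_0e^{-2i\theta}g,\qquad \mathcal C\big((\nu-\tilde\nu)^*f\big)=-\mathbf 1_{D_4}h_0^*e^{2i\theta}f .$$
So replacing $\nu$ by $\tilde\nu$ changes neither $K$ nor $K'$. Let $\tilde J$ be the jump matrix built from $\tilde\nu$. By §4, the homogeneous problem for $\tilde J$ has only the zero solution. The normalized problem has a unique solution $m$, given by (12) with $\tilde\nu$ and the same $f,g$. In particular,
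$$M=m\ \text{ on }D_2\cup D_3,\qquad M_{12}=m_{12}+\mathbf 1_{D_4}h_0^*e^{2i\theta}m_{11}. \tag{15}$$

**Differentiability.** Call a function from $\mathcal Q$ to a Banach space *regular* if it and its derivatives $\partial_x,\partial_x^2,\partial_x^3,\partial_t$ exist and are continuous in norm. Regularity is preserved by bounded real-linear maps, bounded products and inversion of operators.

Each of these derivatives multiplies $\tilde\nu$ by a monomial in $k$ of degree at most three. By (14), the result is $O((1+|k|)^{-2})$ uniformly on $\mathcal Q$. It is also continuous in $(x,t)$, uniformly for bounded $k$. Hence $\tilde\nu$ is regular in $L^1\cap L^\infty(\Gamma)$.

It follows that $K$ and $K'$ are regular, and so are $f$ and $g$, by (13) and Lemma 4. The jump $\delta=m_+-m_-$ has rows $(\lambda\tilde\nu g,\,-\tilde\nu^*f)$. It is therefore regular in $L^1\cap L^2(\Gamma)$, and $k^3\delta\in L^2(\Gamma)$. Thus
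$$m_1=-\frac1{2\pi i}\int_\Gamma\delta\,dk\qquad\text{and}\qquad u=-2i(m_1)_{12}$$
are regular. This is the smoothness asserted in part 3.

**The limit.** We have $m=I+\mathcal C\delta$. In a closed sector meeting $\Gamma$ only at $0$, the quotient $k/(\zeta-k)$ is bounded uniformly for $\zeta\in\Gamma$. Dominated convergence gives $k(m-I)\to m_1$.

If $(x,t)\neq(0,0)$, then $e^{2i\theta}\to0$ in closed subsectors of $D_4$. So (15) proves part 2, except in $D_4$ at the corner, which is treated in §7.

By (15), the symmetries of $M$ give $m_1=-\overline{m_1}=\sigma\overline{m_1}\sigma^{-1}$. Hence $u$ is real, $(m_1)_{21}=-\lambda(m_1)_{12}$, and
$$-i[\sigma_3,m_1]=u\sigma . \tag{16}$$

## 6. The equation and the data

**Dressing.** Differentiate $m_+=m_-\tilde J$, using $\tilde J_x=ik[\sigma_3,\tilde J]$ and $\tilde J_t=-4ik^3[\sigma_3,\tilde J]$. We find that $m_x+ikm\sigma_3$ and $m_t-4ik^3m\sigma_3$ satisfy the same jump relation as $m$. So does $m$ multiplied on the left by any matrix polynomial in $k$.

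We have $m_x=\mathcal C\delta_x\in E$ and $m_t=\mathcal C\delta_t\in E$. The identity $k\,\mathcal C\varphi=\mathcal C(k\varphi)-\frac1{2\pi i}\int_\Gamma\varphi$ shows that
$$km\in kI+m_1+E,\qquad k^jm\in k^jI+(\text{a polynomial of degree}<j)+E\quad(j\le3).$$
By (16), $m_x+ikm\sigma_3-U(u)m\in E$. Choosing coefficients from the top down, we also find a matrix polynomial $\tilde V(x,t,k)$, cubic in $k$, with $m_t-4ik^3m\sigma_3-\tilde Vm\in E$. Both expressions solve the homogeneous problem, so both vanish. Thus $\Psi=me^{i\theta\sigma_3}$ satisfies
$$\Psi_x=U(u)\Psi,\qquad \Psi_t=\tilde V\Psi . \tag{17}$$

**Comparison on the axes.** Take $k\in D_2$; polynomial identities obtained there hold for all $k$. By (15) and $M=N$, we have $\Psi=\Phi M_0$ on $\partial\mathcal Q$. So $\det\Psi=1$ on $x=0$, and then on all of $\mathcal Q$, because $U$ is traceless. Comparing (17) with (4) gives
$$u(x,0)=u_0(x),\qquad \tilde V|_{x=0}=V(g_0,g_1,g_2). \tag{18}$$

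**Identifying $\tilde V$.** Differentiate $\Psi=\Psi|_{x=0}+\int_0^xU\Psi\,dx'$ in $t$. This shows that $\Psi_t$ is $C^1$ in $x$, with $\Psi_{tx}=(U\Psi)_t$. So $\tilde V=\Psi_t\Psi^{-1}$ is $C^1$ in $x$ for each $k\in D_2$, hence so are its coefficients, and $U_t-\tilde V_x+[U,\tilde V]=0$. By (2), the polynomial
$$R=\tilde V-V(u,u_x,u_{xx})=\sum_jR_jk^j$$
satisfies
$$R_x-[ik\sigma_3+u\sigma,R]=(u_t+6\lambda u^2u_x-u_{xxx})\,\sigma . \tag{19}$$

We claim that $R=0$. Fix $t$, and suppose that $l\ge0$ is the largest index with $R_l(\cdot,t)\not\equiv0$. The coefficient of $k^{l+1}$ in (19) gives $[\sigma_3,R_l]=0$, so $R_l$ is diagonal. In the coefficient of $k^l$, every term except $\partial_xR_l$ is then off-diagonal, so $\partial_xR_l=0$. Thus $R_l$ is a nonzero diagonal matrix independent of $x$. By (18), it is the leading coefficient of
$$R|_{x=0}=V(g_0,g_1,g_2)-V(u,u_x,u_{xx})|_{x=0}. \tag{20}$$
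But this difference cannot have a nonzero diagonal leading coefficient. If $g_0(t)\ne u(0,t)$, its leading term is $-4k^2(g_0-u)\sigma$. If $g_0(t)=u(0,t)$, the whole difference is off-diagonal. This proves the claim.

With $R=0$, equation (19) is the mKdV equation. The $(1,2)$ entry of (20), at orders $k^2$, $k$ and $1$, gives
$$u(0,t)=g_0(t),\qquad u_x(0,t)=g_1(t),\qquad u_{xx}(0,t)=g_2(t).$$
This proves part 3.

## 7. The corner

At $(0,0)$ we have $M=M_0$, whose $(1,2)$ entry vanishes identically in $D_4$. The limit in $D_4$ is therefore $0$, which equals $u(0,0)$ exactly when $u_0(0)=0$. This completes the proof of the Theorem. ∎

The exception does occur under the hypotheses of [9]. Let $\lambda=-1$, and take the data of the soliton $u=\operatorname{sech}(x+t+1)$. Substitution shows that the Jost solution on both axes is
$$y=\frac1{2k-i}\binom{i\operatorname{sech}(s+1)}{2k-i\tanh(s+1)}.$$
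Hence
$$A=a=\frac{2k-i\tanh1}{2k-i},\qquad B=b=\frac{i\operatorname{sech}1}{2k-i},\qquad d=1,$$
so (6) and (7) hold. Here $-2ikM_{12}(0,0,k)$ tends to $\operatorname{sech}1$ in $\mathbb C_-$ and is $0$ in $D_4$.
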